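\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{Short proofs of the Lichnerowicz and Buser estimates for the magnetic Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the magnetic Lichnerowicz theorem and the higher order Buser inequality of Egidi, Liu, M\"unch and Peyerimhoff. Neither proof needs their pointwise magnetic Bochner formula or a Weitzenb\"ock formula for twisted forms. The second proof also makes the constant in the Buser inequality independent of the order of the eigenvalue.
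\end{abstract}

\section{Introduction}

A lower bound on the Ricci curvature constrains the spectrum of a closed manifold in two classical ways. If the bound is positive, Lichnerowicz's theorem provides a spectral gap. Whatever its sign, Buser's inequality \cite{Bu} bounds the gap from above in terms of the Cheeger constant. Egidi, Liu, M\"unch and Peyerimhoff \cite{ELMP} carried both results over to the magnetic Laplacian by means of a pointwise Bochner formula, whose derivation fills two sections of their paper. The purpose of this note is to reach their two main theorems more directly.

In what follows, $(M,g)$ is a closed connected Riemannian manifold of dimension $n$, and the magnetic potential $\alpha$ is a smooth real $1$-form. Put $d^\alpha f=df+if\alpha$. The eigenvalues of $\Delta^\alpha=(d^\alpha)^*d^\alpha$, repeated according to multiplicity, are written $0\le\lambda_1^\alpha\le\lambda_2^\alpha\le\cdots$. The first result is \cite[Theorem 1.1]{ELMP}.

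\begin{thm}[Magnetic Lichnerowicz theorem]\label{thm:L}
Let $n\ge2$, $q=\frac{n-1}{n}$ and $B=\|d\alpha\|_\infty$. Suppose that $\ric\ge K>0$ and $B\le K/(1+2\sqrt q)$. Then
\[
0\le\lambda_1^\alpha\le a_-\quad\text{and}\quad\lambda_2^\alpha\ge a_+,
\qquad\text{where}\quad
a_\pm=\frac{K-B\pm\sqrt{(K-B)^2-4qB^2}}{2q}.
\]
Consequently, $\lambda_2^\alpha-\lambda_1^\alpha\ge q^{-1}\sqrt{(K-B)^2-4qB^2}$.
\end{thm}

The work lies in proving a quadratic inequality for the eigenvalues. The theorem then follows by deforming $\alpha$ to zero, a step that we take from \cite{ELMP}. There the inequality is obtained by computing $\Delta|d^\alpha f|^2$. This produces derivatives of the field $d\alpha$, which a second computation removes after integration. Habib and Kachmar \cite{HK} follow the same route on manifolds with boundary. The closest later work is by Egidi, Gittins, Habib and Peyerimhoff \cite[Sections 3 and 5]{EGHP}, who recover the integrated formula from a Weitzenb\"ock formula comparing the magnetic Hodge and rough Laplacians on forms.

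All these arguments apply a Laplacian to $d^\alpha f$ or to its squared norm, and this can be avoided. We integrate a single commutator by parts. The resulting term pairs the magnetic Hessian with its \emph{transpose}. It has no sign, but its negative contribution comes from the skew part of the Hessian, which is just $\frac i2f\,d\alpha$. The field is never differentiated, and no Laplacian on forms is introduced. For $\alpha=0$ this way of integrating is the classical one behind Yano's integral formula \cite{Ya}.

The second result involves the magnetic $k$-way Cheeger constants $h_k^\alpha$ of Lange, Liu, Peyerimhoff and Post \cite{LLPP}; see Subsection \ref{sub:cheeger}.

\begin{thm}\label{thm:B}
Suppose that $d\alpha=0$ and $\ric\ge-K$ with $K\ge0$. Then, for all $k\in\N$ and all $t\ge0$ with $2Kt\le1$,
\begin{equation}\label{eq:B}
2\sqrt t\,h_k^\alpha\ge1-e^{-t\lambda_k^\alpha}.
\end{equation}
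\end{thm}

This contains \cite[Theorem 1.2]{ELMP}, in which the right-hand side is $\frac1k-e^{-t\lambda_k^\alpha}$. As a result, the bound for $k=1$ in \cite[Theorem 1.3]{ELMP} holds for every $k$ with the same constants.

\begin{thm}[Magnetic Buser inequality of any order]\label{thm:Bk}
Under the assumptions of Theorem \ref{thm:B}, for all $k\in\N$,
\[
\lambda_k^\alpha\le\max\Big\{4\sqrt{2K}\,h_k^\alpha,\ \frac{4e^2}{(e-1)^2}(h_k^\alpha)^2\Big\}.
\]
\end{thm}

\begin{proof}
We may assume $\lambda_k^\alpha>0$, and we choose $t$ in \eqref{eq:B} as in \cite{Le2,ELMP}. If $\lambda_k^\alpha\ge2K$, then $t=1/\lambda_k^\alpha$ gives the second bound. Otherwise $t=1/(2K)$ gives the first, because $1-e^{-x}\ge x/2$ on $[0,1]$.
\end{proof}

The idea of deducing Buser's inequality from a gradient bound for the heat flow is due to Ledoux \cite{Le1,Le2}, and our test functions are those of \cite{LMP,ELMP}. The proof in \cite{ELMP} passes through the magnetic Bochner formula, two semigroup interpolations, an $L^1$ estimate obtained by duality, and an average over the $k$ test functions, which costs the factor $1/k$. We get the gradient bound from one application of the maximum principle, by Bernstein's classical method. In place of the average we look at the largest coordinate of an eigenvector, as in the proof of Gershgorin's circle theorem.

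For $\alpha=0$ and $K=0$, Funano \cite{Fu} bounded $\sqrt{\lambda_k^0}$ by $Ck^3h_k^0$. Liu \cite[Section 4.1]{Li} improved this to $Ck\,h_k^0$ and left the optimal order in $k$ open. Theorem \ref{thm:Bk} gives $Ch_k^0$, which is the order attained on the circle. We are not aware of an earlier proof of this bound.

Section \ref{sec:prelim} collects the definitions, and Section \ref{sec:comm} contains the commutator computation. Theorem \ref{thm:L} is deduced in Section \ref{sec:L}. Section \ref{sec:B} proves Theorem \ref{thm:B} and is independent of Sections \ref{sec:comm} and \ref{sec:L}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Magnetic derivatives and the spectrum}

Integrals are taken with respect to the Riemannian measure, $(\cdot,\cdot)$ is the Hermitian $L^2$ product, and $\Delta=\Delta^0\ge0$. Indices denote components of tensors in a real orthonormal frame. We write $F=d\alpha$ and use the standard norm on $2$-forms, $|F|^2=\sum_{j<k}F_{jk}^2$.

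Let $\nabla$ be the Levi-Civita connection. For a complex tensor field $T$ of any rank, set
\[
DT=\nabla T+i\alpha\otimes T,
\]
and let $D_jD_kT$ denote the components of $D(DT)$. Since $\alpha$ is real,
\[
\nabla_j(S\otimes\overline T)=D_jS\otimes\overline T+S\otimes\overline{D_jT}.
\]
Hence the divergence theorem allows us to integrate by parts with $D$ exactly as with $\nabla$. In particular, $\Delta^\alpha f=-\sum_jD_jD_jf$.

For two potentials $\alpha,\beta$ we have $\|d^\alpha f-d^\beta f\|_2\le\|\alpha-\beta\|_\infty\|f\|_2$. The min-max principle therefore gives
\begin{equation}\label{eq:cont}
\big|(\lambda_k^\alpha)^{1/2}-(\lambda_k^\beta)^{1/2}\big|\le\|\alpha-\beta\|_\infty.
\end{equation}

\subsection{Cheeger constants}\label{sub:cheeger}

\begin{defin}[\cite{LLPP,ELMP}]
For a Borel set $\Omega\subseteq M$ with open $r$-neighbourhood $\Omega^r$, put
\[
\area(\partial\Omega)=\liminf_{r\to0}\frac{\vol(\Omega^r\setminus\Omega)}{r},
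\qquad
\iota^\alpha(\Omega)=\inf_{\tau\in C^\infty(\Omega,U(1))}\int_\Omega|d^\alpha\tau|.
\]
The $k$-way Cheeger constant is
\[
h_k^\alpha=\inf_{\Omega_1,\dots,\Omega_k}\ \max_{1\le p\le k}\ \frac{\iota^\alpha(\Omega_p)+\area(\partial\Omega_p)}{\vol(\Omega_p)},
\]
where the $\Omega_p$ range over pairwise disjoint Borel sets of positive volume.
\end{defin}

\begin{rmk}
Smoothness of $\tau$ is understood up to the boundary: $\tau$ extends to a smooth $U(1)$-valued map on a neighbourhood of $\overline\Omega$. Some such convention is implicit in \cite{ELMP}. Without it, a circle with one point removed would give $h_1^\alpha=0$ for every $\alpha$, although $\lambda_1^\alpha$ can be positive. One may instead work with Lipschitz domains and maps $\tau$ that are smooth only in the interior. Lemma \ref{lem:green} below then follows from Green's formula, and the rest is unchanged.
\end{rmk}

\section{An integrated commutator formula}\label{sec:comm}

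The definition of $D$ gives
\[
D_jD_kT=\nabla_j\nabla_kT+i(\nabla_j\alpha_k)T+\big(i\alpha_j\nabla_kT+i\alpha_k\nabla_jT-\alpha_j\alpha_kT\big).
\]
The last bracket is symmetric in $j$ and $k$, so
\begin{equation}\label{eq:comm}
D_jD_k-D_kD_j=\nabla_j\nabla_k-\nabla_k\nabla_j+iF_{jk}.
\end{equation}

\begin{lemma}\label{lem:quad}
Let $\ric\ge K$, $\|d\alpha\|_\infty\le B$ and $q=\frac{n-1}n$. Then every eigenvalue $\lambda$ of $\Delta^\alpha$ satisfies
\begin{equation}\label{eq:quad}
(K-B)\lambda\le q\lambda^2+\tfrac12B^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Delta^\alpha f=\lambda f$ with $\|f\|_2=1$, and write $f_j=D_jf$ and $f_{jk}=D_jD_kf$. By \eqref{eq:comm} and the definition of the Ricci tensor,
\[
\sum_j(D_jD_k-D_kD_j)f_j=\sum_j(\ric_{jk}+iF_{jk})f_j.
\]
Multiply by $\overline{f_k}$, sum over $k$, and integrate each of the two terms on the left by parts once:
\begin{equation}\label{eq:int}
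\int_M\Big(\Big|\sum_jf_{jj}\Big|^2-\sum_{j,k}f_{kj}\overline{f_{jk}}\Big)
=\int_M\sum_{j,k}(\ric_{jk}+iF_{jk})f_j\overline{f_k}.
\end{equation}
The right-hand side is at least $(K-B)\|d^\alpha f\|_2^2=(K-B)\lambda$, since
\[
\Big|\sum_{j,k}F_{jk}f_j\overline{f_k}\Big|\le|F|\,\big|d^\alpha f\wedge\overline{d^\alpha f}\big|\le B|d^\alpha f|^2.
\]
On the left we have $\sum_jf_{jj}=-\lambda f$, and $f_{jk}-f_{kj}=iF_{jk}f$ by \eqref{eq:comm}. The inequality $z\overline w+w\overline z\ge-\frac12|z-w|^2$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:alg}
\sum_{j,k}f_{kj}\overline{f_{jk}}
\ge\sum_j|f_{jj}|^2-\frac12\sum_{j<k}|f_{jk}-f_{kj}|^2
\ge\Big(\frac{\lambda^2}n-\frac{B^2}2\Big)|f|^2.
\end{equation}
Thus the left-hand side of \eqref{eq:int} is at most $q\lambda^2+\frac12B^2$.
\end{proof}

\section{Lichnerowicz type estimates}\label{sec:L}

\begin{proof}[Proof of Theorem \ref{thm:L}]
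By assumption, $K-B>0$ and $(K-B)^2\ge4qB^2$. Hence $qx^2-(K-B)x+\frac12B^2$ has two distinct real roots
\[
b_\pm=\frac{K-B\pm\sqrt{(K-B)^2-2qB^2}}{2q},
\qquad 0\le b_-\le a_-\le a_+\le b_+\le\frac Kq.
\]
Lemma \ref{lem:quad} applies to all the potentials $s\alpha$, $0\le s\le1$, with the same $B$. So the functions $s\mapsto\lambda_k^{s\alpha}$, which are continuous by \eqref{eq:cont}, never enter the nonempty interval $(b_-,b_+)$.

At $s=0$ we have $\lambda_1^0=0\le b_-$. Since $M$ is connected, $\lambda_2^0>0$, and the lemma with zero potential and zero field bound gives $\lambda_2^0\ge K/q\ge b_+$. By the intermediate value theorem,
\[
\lambda_1^\alpha\le b_-\le a_-\qquad\text{and}\qquad\lambda_2^\alpha\ge b_+\ge a_+.
\]
Subtracting gives the gap estimate.
\end{proof}

\begin{rmk}
The proof gives the better bounds $b_\pm$, and for these it needs only $B<K/(1+\sqrt{2q})$. In particular, $\lambda_1^\alpha$ is simple even in the borderline case $a_-=a_+$. The gain comes from the factor $\frac12$ in \eqref{eq:quad}, for which we claim no novelty: \eqref{eq:alg} is a form of the Gallot--Meyer inequality \cite{GM} in degree one, and their method is adapted to magnetic forms in \cite{EGHP}. For the first eigenvalue alone, the stronger estimate $\lambda_1^\alpha\le\|d\alpha\|_2^2/(2K\vol(M))$ is proved in \cite{CEIS} by Hodge theory.
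\end{rmk}

\section{Buser type estimates}\label{sec:B}

In this section $d\alpha=0$, $\ric\ge-K$ with $K\ge0$, and $P_t=e^{-t\Delta^\alpha}$.

\begin{lemma}\label{lem:grad}
If $f$ is measurable with $|f|\le1$, then $\|d^\alpha P_tf\|_\infty\le t^{-1/2}$ for all $t>0$ with $2Kt\le1$.
\end{lemma}

\begin{proof}
The function $f$ is an $L^2$ limit of smooth functions bounded by $1$, and $P_t\colon L^2\to C^1$ is continuous for $t>0$. So we may assume that $f$ is smooth. Put $u=P_tf$ and
\[
W=|u|^2+t|d^\alpha u|^2.
\]
Locally $\alpha=d\theta$ with $\theta$ real. Then $v=e^{i\theta}u$ solves the ordinary heat equation, and $W=|v|^2+t|dv|^2$. The classical Bochner formula, applied to the real and imaginary parts of $v$, gives
\[
(\partial_t+\Delta)|dv|^2=-2|\hess v|^2-2\ric(\nabla v,\nabla\overline v)\le2K|dv|^2.
\]
Also $(\partial_t+\Delta)|v|^2=-2|dv|^2$. Hence, on all of $M$,
\[
(\partial_t+\Delta)W\le(2Kt-1)|d^\alpha u|^2\le0
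\]
as long as $2Kt\le1$. The maximum principle yields $W\le\max|f|^2\le1$.
\end{proof}

The next lemma is the form of Green's formula that suits Borel sets.

\begin{lemma}\label{lem:green}
For every Borel set $\Omega$ of positive volume, $\tau\in C^\infty(\Omega,U(1))$ and $u\in C^\infty(M,\C)$, with $\area(\partial\Omega)<\infty$, we have
\[
\Big|\int_\Omega(\Delta^\alpha u)\overline\tau\Big|
\le\|d^\alpha u\|_\infty\Big(\int_\Omega|d^\alpha\tau|+\area(\partial\Omega)\Big).
\]
\end{lemma}

\begin{proof}
Let $\chi_r=\max\{0,1-\dist(\cdot,\Omega)/r\}$. For small $r$, the function $\chi_r\tau$ is Lipschitz on $M$, and $d\chi_r=0$ almost everywhere outside $\Omega^r\setminus\Omega$. Thus
\[
|(\Delta^\alpha u,\chi_r\tau)|=|(d^\alpha u,\chi_rd^\alpha\tau+\tau d\chi_r)|
\le\|d^\alpha u\|_\infty\Big(\int_{\Omega^r}|d^\alpha\tau|+\frac{\vol(\Omega^r\setminus\Omega)}r\Big).
\]
Let $r\to0$ along a sequence realizing $\area(\partial\Omega)$. Along it $\vol(\Omega^r\setminus\Omega)\to0$, and the claim follows.
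\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The case $t=0$ is trivial, so let $t>0$. Given $h>h_k^\alpha$, choose disjoint Borel sets $\Omega_1,\dots,\Omega_k$ of positive volume and maps $\tau_p\in C^\infty(\Omega_p,U(1))$ such that
\[
\int_{\Omega_p}|d^\alpha\tau_p|+\area(\partial\Omega_p)\le h\vol(\Omega_p),\qquad p=1,\dots,k.
\]
Let $\psi_p$ be equal to $\tau_p$ on $\Omega_p$ and to zero elsewhere, and let $V$ be the span of $\psi_1,\dots,\psi_k$. Let $\mu$ be the largest eigenvalue of the Hermitian form of $I-P_t$ restricted to $V$, with eigenvector $f=\sum_pc_p\psi_p$. This means that
\[
(f-P_tf,\psi)=\mu\,(f,\psi)\qquad\text{for all }\psi\in V.
\]
Since $\dim V=k$, some nonzero element of $V$ is orthogonal to the first $k-1$ eigenfunctions of $\Delta^\alpha$. Therefore $\mu\ge1-e^{-t\lambda_k^\alpha}$.

After relabelling the sets and dividing $f$ by a coefficient of largest modulus, we have $c_1=1$ and $|c_p|\le1$ for all $p$. The sets are disjoint, so $|f|\le1$ and $(f,\psi_1)=\vol(\Omega_1)$. Lemmas \ref{lem:green} and \ref{lem:grad} now give
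\[
\mu\vol(\Omega_1)=(f-P_tf,\psi_1)=\int_0^t(\Delta^\alpha P_sf,\psi_1)\,ds
\le h\vol(\Omega_1)\int_0^t\frac{ds}{\sqrt s}.
\]
Here the middle equality follows by integrating over $[\varepsilon,t]$ and using that $P_\varepsilon f\to f$ in $L^2$. Hence $1-e^{-t\lambda_k^\alpha}\le\mu\le2\sqrt t\,h$, and letting $h\downarrow h_k^\alpha$ proves \eqref{eq:B}.
\end{proof}

\end{document}
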